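\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ssupp}{sing\,supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\large\bfseries OPTIMAL BOUNDS AND A WEYL LAW FOR RESONANCES IN LOGARITHMIC REGIONS FOR SCHR\"ODINGER OPERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
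Cunningham recently bounded the number of resonances of $-\Delta+V$ in logarithmic neighborhoods of the real axis by means of an indicator function of the scattering determinant. We find the optimal form of the underlying inequality for holomorphic functions. In odd dimensions $n\ge3$ we then determine the largest possible indicator of a bounded potential with a given singular support $K$, for every compact set $K$. This gives a sharp Weyl bound on the number of resonances by the phase space volume of the chords of $K$. The largest indicator is attained by a real potential, whose resonances obey an explicit Weyl law in logarithmic regions. In dimension one we prove Cunningham's conjecture that $N+1$ jump-like singularities produce at most $N$ strings of resonances.
\end{abstract}

\section{INTRODUCTION}

\subsection{Results}

Let $n$ be odd and $V\in L^\infty_c(\R^n;\C)$. The resonances of $-\Delta+V$ are the poles of the continuation of $R_V(\lambda)=(-\Delta+V-\lambda^2)^{-1}$ to $\C$; see \cite{DZ}. We write $n_V(t;r)$ for their number, with multiplicity, in the region
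\begin{equation}\label{region}
\{z:\ \Re z>0,\ \ 0\ge\Im z\ge-t\log(1+|z|),\ \ |z|<r\}.
\end{equation}
For smooth $V$ this number stays bounded as $r\to\infty$. For $n=1$, Christiansen and Cunningham \cite{CC} proved the sharp bound
\begin{equation}\label{CCbound}
\varlimsup_{r\to\infty}\frac{n_V(t;r)}{r}\le\frac1\pi\,|\operatorname{ch}\ssupp V|,
\end{equation}
where $\operatorname{ch}$ is the convex hull. To treat all odd dimensions, Cunningham \cite{Cu} introduced the following class, in which we allow finitely many real zeros.

\begin{definition}
Let $\rho\ge1$ be an integer. A function $f$ holomorphic in $\Im z\le0$ belongs to $\mathcal F$ if $\log|f(z)|\le C(1+|z|)^\rho$, and if for large real $|x|$ there is a continuous branch of $\log f(x)$ which is $O(|x|^{\rho-1})$. Its logarithmic indicator is
\begin{equation}\label{indicator}
\ell_f(t):=\varlimsup_{\substack{|z|\to\infty,\ \Re z>0\\ \Im z=-t\log|z|}}\frac{\log|f(z)|}{|z|^{\rho-1}\log|z|},\qquad t\ge0.
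\end{equation}
The number of its zeros in \eqref{region} is denoted by $n_f(t;r)$.
\end{definition}

The function $\ell_f$ is convex and $\ell_f(0)=0$. Up to a rational factor tending to $1$, the scattering determinant $\det S_V(-z)$ belongs to $\mathcal F$ with $\rho=n$, and its zeros are the resonances, with finitely many exceptions. See \cite[Section 2]{Cu} for these facts. Let $\ell_V$ be its indicator. The general bound of \cite[Theorem 1.4]{Cu} is
\begin{equation}\label{Cubound}
\varlimsup_{r\to\infty}\frac{n_V(t;r)}{r^n}\le\frac{e}{\pi n}\,\ell_V'(2t+).
\end{equation}
Our first theorem gives the best inequality of this kind for the class $\mathcal F$.

\begin{thm}\label{thm:zeros}
Let $f\in\mathcal F$ and $t>0$.
\begin{enumerate}[label=\roman*)]
\item We have $\varlimsup_{r\to\infty}r^{-\rho}\int_0^tn_f(\tau;r)\,d\tau\le\ell_f(t)/(2\pi\rho)$, and
\begin{equation}\label{best}
\varlimsup_{r\to\infty}\frac{n_f(t;r)}{r^\rho}\le\frac1{2\pi\rho}\,\inf_{s>t}\frac{\ell_f(s)}{s-t}.
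\end{equation}
\item If the upper limit \eqref{indicator} is a limit for this one value of $t$, then
\[
\frac{\ell_f'(t-)}{2\pi\rho}\le\varliminf_{r\to\infty}\frac{n_f(t;r)}{r^\rho}\le\varlimsup_{r\to\infty}\frac{n_f(t;r)}{r^\rho}\le\frac{\ell_f'(t+)}{2\pi\rho}.
\]
\end{enumerate}
Conversely, let $\rho$ be odd and let $\ell$ be any convex function with $0\le\ell(s)\le Cs$. Then there is $f\in\mathcal F$ with $\ell_f=\ell$ for which \eqref{best} is an equality for all but countably many $t$.
\end{thm}

The choice $s=2t$ already removes the factor $e$ from \eqref{Cubound}. Part (i) also removes the averaging in $r$ from \cite[Theorem 1.2]{Cu}. Part (ii) needs one curve where \cite[Theorem 1.3]{Cu} needs an interval of curves.

These inequalities do not say how large $\ell_V$ can be. Our main theorem answers that question. Let $\LL$ be the space of oriented lines $L=y+\R\omega$, where $\omega\in\Sp$ and $y\in\omega^\perp$, with the measure $dL=dy\,d\omega$. For compact $K\subset\R^n$ put
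\[
D_K(L):=\operatorname{diam}(K\cap L),\qquad
\Lambda_K(t):=\frac1{(2\pi)^{n-1}}\int_\LL\Big(tD_K(L)-\frac32\Big)_+dL,
\]
with $\operatorname{diam}\emptyset=0$.

\begin{thm}\label{thm:main}
Let $n\ge3$ be odd and let $K\subset\R^n$ be any compact set.
\begin{enumerate}[label=\roman*)]
\item If $V\in L_c^\infty(\R^n;\C)$ and $\ssupp V\subset K$, then $\ell_V(t)\le\Lambda_K(t)$ for all $t\ge0$.
\item There is $V\in L_c^\infty(\R^n;\R)$ with $\ssupp V=K$ and $\ell_V=\Lambda_K$, such that
\begin{equation}\label{weyl}
\lim_{r\to\infty}\frac{n_V(t;r)}{r^n}=\frac1{n(2\pi)^n}\int_{\{tD_K>3/2\}}D_K(L)\,dL
\end{equation}
for every $t>0$ for which $\{tD_K=3/2\}$ has measure zero.
\end{enumerate}
\end{thm}

Letting $s\to\infty$ in \eqref{best} and $t\to\infty$ in \eqref{weyl}, we obtain the analogue of \eqref{CCbound} in higher dimensions.

\begin{cor}\label{cor}
Let $n\ge3$ be odd, $V\in L_c^\infty(\R^n;\C)$ and $K=\ssupp V$. For every $t>0$,
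\[
\varlimsup_{r\to\infty}\frac{n_V(t;r)}{r^n}\le W(K):=\frac1{n(2\pi)^n}\int_\LL D_K(L)\,dL\le\frac{\operatorname{vol}B(0,1)\,\operatorname{vol}(\operatorname{ch}K)}{(2\pi)^n}.
\]
For each compact $K$, the number $W(K)$ is the smallest bound valid for all $t$ and all such $V$, even if only real $V$ are allowed.
\end{cor}

Note that $(2\pi)^nW(K)$ is the volume of the set of $(x,\xi)$ with $|\xi|\le1$ for which both rays $x\pm[0,\infty)\xi$ meet $K$. For a \emph{fixed} $t$, the best bound on $n_V$ in terms of $K$ lies between the right side of \eqref{weyl} and $(2\pi n)^{-1}\inf_{s>t}\Lambda_K(s)/(s-t)$. We do not determine it.

Finally we turn to dimension one. Let $x_0<\dots<x_N$ with $N\ge1$, and let $\nu_0,\dots,\nu_N\ge0$ be integers. We assume that
\begin{equation}\label{class}
\begin{gathered}
\supp V\subset[x_0,x_N],\qquad V\in C^{M_k}([x_{k-1},x_k])\ \text{ with }M_k=\max\{\nu_{k-1},\nu_k\}+1,\\
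\text{and $V^{(\nu_k)}$ is the first derivative of $V$ which jumps at $x_k$.}
\end{gathered}
\end{equation}
Under a further non-cancellation condition on the jumps, \cite[Theorems 1.6--1.8]{Cu} show that the resonances form at most $N(N+1)/2$ logarithmic strings. It is conjectured in \cite[Section 1.2]{Cu} that the optimal bound is $N$. We prove this, without that condition.

\begin{thm}\label{thm:strings}
Assume \eqref{class}, and put $\phi(t)=\max_k(2tx_k-\nu_k-2)$ for $t\in\R$. Then
\[
\ell_V(t)=\big(\phi(t)+\phi(-t)\big)_+.
\]
The limit points of $-\Im z/\log|z|$, as $z\to\infty$ through the resonances, are exactly the corners of $\ell_V$. The string at a corner $t$ has linear density $(\ell_V'(t+)-\ell_V'(t-))/2\pi$ in $\Re z>0$. There are at most $N$ strings, and this bound is attained for every $N$.
\end{thm}

The conjecture was also made for semiclassical $\delta$-potentials. Remark \ref{rem:delta} proves it in that setting.

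\subsection{Relation to existing work}

Sj\"ostrand and Zworski \cite{SZ} bounded the number of resonances in thin sectors in terms of the convex hull of the support of the perturbation. Stefanov \cite{St1} obtained bounds by the measure of the trapped set for smooth problems, in polynomially thin neighborhoods of the real axis. Corollary \ref{cor} concerns the logarithmic scale, which lies between these two, and it involves only the singular support.

For radial potentials with a jump, resonance asymptotics are due to Zworski \cite{Zw}; see also \cite{St2}. Christiansen \cite{Ch} and Dinh and Vu \cite{DV} used plurisubharmonic functions to pass from these examples to generic potentials in a ball; see also \cite{Cu2}. The last step of our construction borrows this idea. The closest result to \eqref{weyl} that we know is Sj\"ostrand's semiclassical Weyl law \cite{Sj} for random potentials on a smooth strictly convex domain. It counts resonances in boxes of height $ch^{2/3}$, which are much wider than logarithmic regions. As in \cite{Sj}, we bound a determinant from below by using the complex symmetry of a random matrix. To reach the exact constant $3/2$ we need an estimate of Wegner type for its small singular values which loses only an arbitrarily small power of the frequency (Lemma \ref{lem:random}).

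Formula \eqref{weyl} has a simple interpretation. A bounded potential reflects waves of frequency $k$ with mean amplitude at most about $k^{-3/2}$, and at depth $t\log k$ a wave gains a factor $k^{tD}$ along a chord of length $D$. A balance of this kind underlies Galkowski's Sabine law \cite{Ga} for transmission problems.

For $N+1$ semiclassical $\delta$-potentials, Datchev, Marzuola and Wunsch \cite{DMW} bounded the number of strings by $2^N-1$, and Brady \cite{Br} obtained the bound $N$ under an additional assumption on the parameters. Both use the Newton polygon of the full determinant. We use the same form of the determinant as \cite{CC,Cu}, but we leave the product of the two reflection coefficients unexpanded.

\section{ZEROS OF HOLOMORPHIC FUNCTIONS}\label{sec:2}

In this section we prove Theorem \ref{thm:zeros}. Let $f\in\mathcal F$, put $u(x,y)=\log|f(x-iy)|$, and write the zeros of $f$ as $x_j-iy_j$. The Phragm\'en--Lindel\"of principle gives $u\le Cx^{\rho-1}(1+y)$ for large $x$ in a sector $0\le y\le\varepsilon x$; see \cite[Section 2]{Cu}. We start with a variant of the classical lemmas of Littlewood and Selberg.

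\begin{lm}\label{lem:jensen}
Let $t>0$ and $0\le\chi\in C_c^\infty(0,\infty)$. Let $H(x)$ be either the constant $t\log r$, or the function for which $x-iH(x)$ traces the curve in \eqref{indicator}. Then $n_f(t;r)=O(r^\rho)$ and
\begin{equation}\label{jensen}
2\pi\sum_j\chi(x_j/r)\,(H(x_j)-y_j)_+=\int\chi(x/r)\,u(x,H(x))\,dx+O(r^\rho).
\end{equation}
\end{lm}

\begin{proof}
Let $\supp\chi\subset(a,b)$ with $a>0$, and let $\Omega=\{ar<x<br,\ 0<y<H(x)\}$. Suppose that $\psi\ge0$ is smooth on $\overline\Omega$, that $\nabla\psi=O(1)$, and that $\psi$ vanishes on the union $\Gamma$ of the top and the vertical sides. Green's formula gives
\begin{equation}\label{green}
2\pi\sum_{(x_j,y_j)\in\Omega}\psi(x_j,y_j)=\int_\Omega u\,\Delta\psi+\int_\Gamma u\,|\nabla\psi|\,ds+O(r^\rho).
\end{equation}
Indeed, $u_y=\partial_x\arg f$ on $y=0$, so the bottom side contributes $\int(u\psi_y+\psi_x\arg f)\,dx=O(r^\rho)$.

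First let $H\le(t+2)\log r$ be any positive constant, and take the harmonic function
\[
\psi=\kappa^{-1}\sin\kappa(x-ar)\,\sinh\kappa(H-y),\qquad\kappa=\pi/((b-a)r).
\]
Using the upper bound for $u$ on $\Gamma$, we get
\[
0\le2\pi\sum\psi(x_j,y_j)\le\int_{ar}^{br}u(x,H)\sin\kappa(x-ar)\,dx+Cr^\rho\le C'r^\rho\log r.
\]
Hence there are $O(r^\rho)$ zeros with $x_j/r\in\supp\chi$ and $y_j\le(t+1)\log r$, and a dyadic sum gives $n_f(t;r)=O(r^\rho)$. The same inequalities and the upper bound for $u$ show that $\int_{x/r\in\supp\chi}|u(x,H)|\,dx=O(r^\rho\log r)$, uniformly in $H$.

Now let $H$ be as in the statement and take $\psi=\chi(x/r)(H(x)-y)$. Since $H'=O(r^{-1})$ and $H''=O(r^{-2})$, we have $\Delta\psi=O(r^{-2}\log r)$. So the area integral in \eqref{green} is $O(r^\rho)$. On the top side $|\nabla\psi|\,ds=\chi(x/r)(1+H'^2)\,dx$. The left side of \eqref{green} is nonnegative, so as before $\int\chi(x/r)|u(x,H(x))|\,dx=O(r^\rho\log r)$. We may therefore drop $H'^2$.
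\end{proof}

In particular $\ell_f\ge0$. We also need the fact that, uniformly for $y/\log x$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{uniform}
u(x,y)\le\big(\ell_f(y/\log x)+o(1)\big)x^{\rho-1}\log x.
\end{equation}
This follows from the proof of \cite[Lemma 2.1]{Cu}. If $As-B>\ell_f(s)$ for $s=s_1,s_2$, then $f(z)\exp(Bz^{\rho-1}\log z-iAz^\rho/\rho)$ is bounded on the two corresponding curves. By the Phragm\'en--Lindel\"of principle it is bounded between them. Now use the continuity of $\ell_f$.

Define the convex functions
\[
F_r(t):=\frac{2\pi\rho}{r^\rho}\int_0^tn_f(\tau;r)\,d\tau,\qquad\text{so that}\quad F_r'(t+)=\frac{2\pi\rho\,n_f(t;r)}{r^\rho}.
\]

\begin{lm}\label{lem:F}
For $t>0$ we have $\varlimsup_{r\to\infty}F_r(t)\le\ell_f(t)$. Let $H$ be as in Lemma \ref{lem:jensen}, and suppose that along a sequence $r\to\infty$,
\[
\frac{u(rx,H(rx))}{r^{\rho-1}\log r}\to c\,x^{\rho-1}\quad\text{in }L^1_{\rm loc}(0,\infty).
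\]
Then $F_r(t)\to c$ along that sequence.
\end{lm}

\begin{proof}
The zeros with $x_j\le\delta r$ contribute $O(\delta^\rho)$ to $F_r(t)$. Each of the other $O(r^\rho)$ zeros in \eqref{region} contributes $(H(x_j)-y_j)_+/\log r+o(1)$ to $\int_0^tn_f\,d\tau$. Apply \eqref{jensen} with functions $\chi$ approximating $1_{[\delta,1]}$ from above and from below. Use \eqref{uniform} for the first claim and the hypothesis for the second, and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
For all $s>0$, convexity gives $(s-t)F_r'(t+)\le F_r(s)-F_r(t)$. Since $F_r(t)\ge0$, Lemma \ref{lem:F} yields (i). In case (ii) it also gives $F_r(t)\to\ell_f(t)$. Thus $\varlimsup_r(s-t)F_r'(t+)\le\ell_f(s)-\ell_f(t)$, and we let $s\to t$ from either side.

For the converse we may assume $\ell\not\equiv0$. The function $a(\tau)=\inf_{s>\tau}\ell(s)/(s-\tau)$ is bounded and nondecreasing. By considering the supporting lines of $\ell$, we see that
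\begin{equation}\label{envelope}
\ell(s)=\sup\{a(\tau)(s-\tau)_+:\ \tau\in\mathbb Q,\ \tau>0\}.
\end{equation}
Let $(\tau_j)_{j\ge1}$ list each rational $\tau>0$ with $a(\tau)>0$ infinitely often. For a rapidly increasing sequence $r_j$ put $f=1+\sum g_j$, where
\[
g_j(z)=2^{-j-1}\exp\Big(a(\tau_j)z^{\rho-1}\Big(\frac{iz}\rho-\tau_jh_j(z)\Big)-(\log r_j)^{2\rho-2}\Big),\qquad h_j(z)=\log r_j+2\Big(1+\frac{iz}{r_j}\Big)^{1/2}.
\]
In $\Im z\le0$ we have
\[
|\arg h_j|\le\pi/4,\qquad \Re h_j\ge\log r_j+(2|z|/r_j)^{1/2}\ge\log|z|,\qquad|h_j|\le\log r_j+2+|z|/r_j.
\]
As $\rho$ is odd, $|g_j|\le2^{-j-1}$ on $\R$. If $r_j$ is large, then also $|g_j|\le2^{-j-1}e^{C|z|^\rho}$ in $\Im z\le0$; for $\rho\ge3$ this uses Young's inequality. Thus $f\in\mathcal F$. On each logarithmic curve $\Re(z^{\rho-1}h_j)=(1+o(1))|z|^{\rho-1}\Re h_j$ uniformly in $j$, so $\ell_f\le\ell$ by \eqref{envelope}.

Consider $z=r_jx-is\log r_j$ with $1/j\le x\le j$ and $0\le s\le j$. If the $r_j$ increase fast enough, the lower bound for $\Re h_p$ gives $|g_p(z)|\le2^{-p-1}$ for all $p\ne j$. Hence $|f-1-g_j|\le1/2$ at these points. As $j\to\infty$ with $\tau_j=\tau$ fixed,
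\[
\log|g_j(z)|=\big(a(\tau)(s-\tau)x^{\rho-1}+o(1)\big)r_j^{\rho-1}\log r_j
\]
locally uniformly in $x$. Lemma \ref{lem:F} gives $F_{r_j}(s)\to a(\tau)(s-\tau)_+$ for $s\ne\tau$. So $\ell_f\ge\ell$ by \eqref{envelope}. By convexity, $F_{r_j}'(t+)\to a(\tau)$ for $t>\tau$. Hence \eqref{best} is an equality wherever $a$ is continuous.
\end{proof}

\section{AN UPPER BOUND FOR THE SCATTERING DETERMINANT}\label{sec:3}

\subsection{Preliminaries}

In this section and the next, $n\ge3$ is odd. Fix $T>1$, and fix $R$ so that $K\subset B(0,R-2)$ and all potentials are supported in $B(0,R-1)$. We write
\[
\lambda=k+i\mu,\qquad1\le\mu\le T\log k,\qquad t=\mu/\log k,\qquad k\to\infty.
\]
All estimates are uniform in $\mu$. Since $\Im\lambda^2\ge2k$, we have $\|R_V(\lambda)\|_{L^2\to L^2}\le1/k$ whenever $\|V\|_\infty\le k$.

Let $E:L^2(\Sp)\to L^2(B(0,R))$ have kernel $(\lambda/2\pi)^{(n-1)/2}e^{i\lambda x\cdot\omega}$. Let $E'$ act in the opposite direction, with kernel $(\lambda/2\pi)^{(n-1)/2}e^{-i\lambda x\cdot\omega}$. Put
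\[
G=(2i\lambda)^{-1}EE',\qquad\mathcal T_V=V-VR_V(\lambda)V=(I+VR_0(\lambda))^{-1}V,\qquad A=(2i\lambda)^{-1}E'\mathcal T_VE.
\]
The standard formula for the scattering matrix \cite[Section 3.7]{DZ} gives
\begin{equation}\label{det}
\det S_V(\lambda)=\det(I+A)=\det(I+\mathcal T_VG).
\end{equation}
Complex conjugation shows that $|\det S_V(-z)|=|\det S_{\overline V}(\lambda)|$ for $z=k-i\mu$. So it is enough to study \eqref{det}.

A \emph{cap} $Q$ with center $\omega_Q\in\Sp$ is a small neighborhood of $\omega_Q$ whose orthogonal projection to $\omega_Q^\perp$ is an open cube $C_Q$ centered at $0$. The functions
\[
e_\alpha(\omega)=1_Q(\omega)\,(\omega\cdot\omega_Q/|C_Q|)^{1/2}e^{-im\cdot\omega},\qquad\alpha=(Q,m),
\]
form an orthonormal basis of $L^2(Q)$ as $m$ runs over a lattice in $\omega_Q^\perp$ of covolume $(2\pi)^{n-1}/|C_Q|$. We associate with $\alpha$ the line $L_\alpha=m/k+\R\omega_Q$.

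By Vitali's theorem, for each $\delta>0$ there is a finite cover of $\Sp$ by caps of diameter at most $\delta$ and total area at most $|\Sp|+\delta$, which contains a disjoint subfamily of area at least $|\Sp|-\delta$. Let $F$ be continuous on $\LL_R:=\{L:|y|\le R\}$ and zero elsewhere. For either family of caps, convergence of Riemann sums gives
\begin{equation}\label{riemann}
\lim_{\delta\to0}\lim_{k\to\infty}(2\pi/k)^{n-1}\sum_\alpha F(L_\alpha)=\int_\LL F\,dL,
\end{equation}
uniformly for $F$ in compact subsets of $C(\LL_R)$.

We shall often use the Paley--Wiener estimate: if $b\in C_c^\infty(B(x_0,\varrho))$, then for all $J$,
\begin{equation}\label{PW}
|\hat b(\zeta)|\le C_J(1+|\zeta|)^{-J}e^{x_0\cdot\Im\zeta+\varrho|\Im\zeta|},\qquad\zeta\in\C^n.
\end{equation}
It implies that for $g\in L^2(Q)$ and $|x_0|\le R$,
\begin{equation}\label{local}
e^{\mu x_0\cdot\omega_Q}\|Eg\|_{L^2(B(x_0,\varrho))}+e^{-\mu x_0\cdot\omega_Q}\|(E')^*g\|_{L^2(B(x_0,\varrho))}\le C_\varrho\,e^{(2\varrho+R\delta)\mu}\|g\|.
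\end{equation}
To see this, take a cutoff $b$ supported in $B(x_0,2\varrho)$ and apply Schur's test to the kernel $|\lambda/2\pi|^{n-1}\hat b(\bar\lambda\omega-\lambda\theta)$ of $E^*bE$. The same argument applies to $(E')^*$.

\subsection{Proof of Theorem \ref{thm:main} (i)}

Part (i) follows from the next proposition. The uniformity will be needed in Section \ref{sec:4}.

\begin{prop}\label{prop:upper}
Let $\mathcal B$ be a set of potentials which is bounded in $L^\infty$ and in $C^\infty(\R^n\setminus K)$. Then
\[
\log|\det S_V(\lambda)|\le(\Lambda_K(t)+o(1))\,k^{n-1}\log k,
\]
uniformly for $V\in\zeta\mathcal B$ with $\zeta\in\C$, $|\zeta|\le(\log k)^5$.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$. We write $X\lesssim Y$ if $X\le k^{C\varepsilon}Y$ for large $k$, with $C$ depending only on $n,R,T$.

\emph{Step 1: weights.} The functions $L\mapsto\max\{\pm x\cdot\omega:x\in K\cap L\}$, with $\max\emptyset=-\infty$, are upper semicontinuous on $\LL_R$. The positive part of their sum is $D_K$. By monotone approximation there are strictly larger continuous functions $a_\pm$ with
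\begin{equation}\label{weights}
\int_{\LL_R}\big((a_++a_-)_+-D_K\big)\,dL\le\varepsilon.
\end{equation}
By compactness, the following hold for lines in $\LL_R$ when $\delta\le\varepsilon$ is small enough.
\begin{enumerate}[label=(\alph*)]
\item If $x$ is within $5R\delta$ of both $K$ and $L$, then $\pm x\cdot\omega\le a_\pm(L)$.
\item If $L$ and $L'$ pass within $5R\delta$ of one point of $B(0,R)$, and their directions differ by at most $3\delta$, then $|a_+(L)-a_+(L')|\le\varepsilon$.
\end{enumerate}

Take the covering family of caps, and real $\varphi_Q\in C_c^\infty(Q)$ with $\sum\varphi_Q^2=1$. The functions $g_\alpha=\varphi_Qe_\alpha$ form a Parseval frame. So $\det(I+A)$ is the determinant of the identity plus the matrix $A_{\alpha\beta}=\langle Ag_\beta,g_\alpha\rangle$.

Suppose that $|x|\le R$ and $\dist(x,L_\alpha)\ge4R\delta$. In the coordinates of $C_Q$, the phase $(kx-m)\cdot\omega$ has gradient at least $\frac k2\dist(x,L_\alpha)\ge c_\delta(k+|m|)$. Integration by parts gives
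\begin{equation}\label{nonstat}
|Eg_\alpha(x)|+|(E')^*g_\alpha(x)|\le C_J(k+|m|)^{-J}\quad\text{for all }J.
\end{equation}
Let $\mathcal A=\{\alpha:L_\alpha\in\LL_R\}$, so that $N:=\#\mathcal A\asymp k^{n-1}$. By \eqref{nonstat}, the sum of $|A_{\alpha\beta}|$ over $(\alpha,\beta)\notin\mathcal A^2$ is $O(k^{-\infty})$. We will show that on $\mathcal A^2$,
\begin{equation}\label{structure}
A_{\alpha\beta}=e^{\mu a_+(L_\alpha)}\Big(P_{\alpha\beta}\,e^{-\mu a_+(L_\beta)}+k^{-3/2}P'_{\alpha\beta}\,e^{\mu a_-(L_\beta)}\Big),\qquad\|P\|_\HS+\|P'\|_\HS\lesssim N^{1/2}.
\end{equation}
Errors bounded by a sufficiently large negative power of $k$ can be put into $P$, and we call them negligible.

\emph{Step 2: the smooth part of $V$.} Use a fixed cutoff to write $V=V_0+V_1$, where $V_0$ is smooth and $V_1$ is supported within $\delta$ of $K$. The resolvent identity gives
\[
\mathcal T_V=V_0(I-R_{V_0}V_0)+(I-V_0R_{V_0})(V_1-V_1R_VV_1)(I-R_{V_0}V_0).
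\]
Define $w=\sum_{j=0}^J(2i\lambda)^{-j}w_j$ by
\[
w_0=1,\qquad w_{j+1}(x,\theta)=\int_{-\infty}^0\big((-\Delta+V_0)w_j\big)(x+s\theta,\theta)\,ds.
\]
Then $(-\Delta+V_0-\lambda^2)(e^{i\lambda x\cdot\theta}w)=(2i\lambda)^{-J}e^{i\lambda x\cdot\theta}(-\Delta+V_0)w_J$. For $j\ge1$, the function $w_j$ is smooth, grows polynomially, and is supported in $\supp V_0+[0,\infty)\theta$. On that set $e^{i\lambda x\cdot\theta}$ decays exponentially. Hence
\[
(I-R_{V_0}V_0)e^{i\lambda x\cdot\theta}=e^{i\lambda x\cdot\theta}w(x,\theta)+O_{L^2}(k^{RT-J}).
\]
Let $\tilde E$ and $\tilde E'$ be $E$ and $E'$ with the amplitudes $w(x,\omega)$ and $w(x,-\omega)$ inserted. Since $R_{V_0}$ has a symmetric kernel, for large $J$ we have, up to a negligible error,
\begin{equation}\label{three}
2i\lambda A=E'V_0\tilde E+\tilde E'V_1\tilde E-\tilde E'V_1R_VV_1\tilde E.
\end{equation}
On bounded sets, $w-1$ and each of its derivatives is $\lesssim k^{-1}$. So \eqref{local} and \eqref{nonstat} hold for $\tilde E$ and $\tilde E'$, by the same proofs. For $\tilde E-E$ and $\tilde E'-E'$, estimate \eqref{local} holds with an extra factor $\lesssim k^{-1}$.

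\emph{Step 3: proof of \eqref{structure}.} Take a finite partition of unity $\chi_p\in C_c^\infty(B(x_p,\delta))$ and insert it next to each factor $V_0$ and $V_1$ in \eqref{three}. Fix also the caps $Q,Q'$ of $\alpha,\beta$. This splits the matrix of $A$ into a number of blocks independent of $k$. Let $x_p$ and $x_{p'}$ be the centers of the left and right cutoffs in a block; in the first two terms $p=p'$. By \eqref{nonstat}, an entry is negligible unless
\begin{equation}\label{near}
\dist(x_p,L_\alpha)\le5R\delta\quad\text{and}\quad\dist(x_{p'},L_\beta)\le5R\delta.
\end{equation}
Put $\Theta=\exp(\mu(x_p\cdot\omega_Q-x_{p'}\cdot\omega_{Q'}))$. Recall that the Hilbert--Schmidt norm of a block is at most $N^{1/2}$ times its operator norm.

Consider a block from one of the first two terms with $\dist(Q,Q')<\delta$. By \eqref{local} its norm is $\lesssim k^{-1}\Theta\lesssim1$. By \eqref{near} and (b), it can be put into $P$. A block from the first term with $\dist(Q,Q')\ge\delta$ is negligible by \eqref{PW}.

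In all other blocks, $x_p$ and $x_{p'}$ are within $2\delta$ of $K$. So (a) gives $\Theta\le e^{\mu a_+(L_\alpha)+\mu a_-(L_\beta)}$ whenever \eqref{near} holds. To put these blocks into $P'$, it suffices to show that their Hilbert--Schmidt norms are $\lesssim k^{-3/2}N^{1/2}\Theta$. The third term of \eqref{three} gives blocks of operator norm $\lesssim k^{-2}\Theta$. So do the parts of the second term containing $\tilde E-E$ or $\tilde E'-E'$. We are left with the kernel
\[
(2i\lambda)^{-1}(\lambda/2\pi)^{n-1}e^{-i\lambda x_p\cdot\xi}\,\hat v(\lambda\xi),\qquad v=(\chi_pV_1)(\cdot+x_p),\quad\xi=\omega-\theta,
\]
on $Q\times Q'$, where $|\xi|\ge\delta$. Expand the factor $e^{\mu x\cdot\xi}$ in $\hat v(\lambda\xi)$ into its power series. Plancherel's theorem gives
\[
\|\hat v(\lambda\,\cdot)\|_{L^2(|\xi|\le2)}\le Ce^{2n\delta\mu}k^{-n/2}\|v\|_{L^2}\lesssim k^{-n/2}.
\]
The image of $d\omega\,d\theta$ under $(\omega,\theta)\mapsto\xi$ has density $c_n|\xi|^{-1}(4-|\xi|^2)^{(n-3)/2}$, which is bounded for $\delta\le|\xi|\le2$. The kernel therefore has $L^2$ norm $\lesssim k^{n/2-2}\Theta\asymp k^{-3/2}N^{1/2}\Theta$. This proves \eqref{structure}.

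\emph{Step 4: the determinant.} Conjugate the matrix by the diagonal matrix with entries $e^{\mu a_+(L_\alpha)}$ on $\mathcal A$ and $1$ elsewhere. Let $p_\beta,p'_\beta$ be the norms of the columns of $P,P'$. Hadamard's inequality gives
\[
|\det(I+A)|\le2\prod_{\beta\in\mathcal A}\max\big\{1,\ k^{-3/2}e^{\mu(a_++a_-)(L_\beta)}\big\}\prod_{\beta\in\mathcal A}(1+p_\beta+p_\beta').
\]
By \eqref{structure} and the inequality of arithmetic and geometric means, the last product is at most $k^{C\varepsilon N}$. We estimate the first by \eqref{riemann} and \eqref{weights}. For small $\delta$ and large $k$ this gives $\log|\det(I+A)|\le(\Lambda_K(t)+C\varepsilon)k^{n-1}\log k$, with $C=C(n,R,T)$.
\end{proof}

\section{A POTENTIAL WITH THE LARGEST INDICATOR}\label{sec:4}

Here we prove Theorem \ref{thm:main} (ii). We first show that the large singular values of $G$ near $K$ account for all of $\Lambda_K$. Then we show that a random potential transfers them to the determinant on one dyadic range of frequencies. Finally we add up potentials for all dyadic ranges. We may assume $K\ne\emptyset$, and we write $K_\varepsilon$ for its closed $\varepsilon$-neighborhood.

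\subsection{Lower bounds at one scale}

Let $U\subset B(0,R-2)$ be a neighborhood of $K$ which is a finite union of closed dyadic cubes of equal size. Let $s_1\ge s_2\ge\cdots$ be the singular values of $G$ as an operator on $L^2(U)$.

\begin{lm}\label{lem:singular}
For large $k$, at most $C(n,R)k^{n-1}$ of the $s_j$ exceed $1/4$. Moreover,
\[
\sum_j\log_+(k^{-1/2}s_j)\ge(\Lambda_K(t)-o(1))\,k^{n-1}\log k.
\]
\end{lm}

\begin{proof}
For $|x|\le R$, the Taylor polynomial of $e^{i\lambda x\cdot\omega}$ of degree $d=\lceil20Rk\rceil$ approximates it within $e^{-d}$. Polynomials of degree at most $d$ span a space of dimension $O(d^{n-1})$ on $\Sp$. This proves the first claim.

Let $\varepsilon$ be small, with $K_{2\varepsilon}\subset U$. Take a real radial $b\in C_c^\infty(B(0,\varepsilon))$ with $\int_\R b(\sigma\omega)\,d\sigma=1$. We use the disjoint family of caps with $\delta\le\varepsilon$, so the $e_\alpha$ are orthonormal. Put
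\[
D_\alpha=D_{K_\varepsilon}(L_\alpha),\qquad\mathcal A=\{\alpha:tD_\alpha>3/2\},\qquad N=\#\mathcal A\le Ck^{n-1}.
\]
For $\alpha=(Q,m)\in\mathcal A$ choose $x_\alpha^\pm\in K_\varepsilon\cap L_\alpha$ with $(x_\alpha^+-x_\alpha^-)\cdot\omega_Q=D_\alpha$. Let $b_\alpha^\pm=b(\cdot-x_\alpha^\pm)$ and
\[
u_\alpha=b_\alpha^+Ee_\alpha,\qquad v_\alpha=b_\alpha^-(E')^*e_\alpha.
\]
These functions lie in $L^2(U)$. By \eqref{local},
\begin{equation}\label{uv}
\|u_\alpha\|\le k^{C\varepsilon}p_\alpha,\quad\|v_\alpha\|\le k^{C\varepsilon}p'_\alpha,\qquad\text{where }p_\alpha=e^{-\mu x_\alpha^+\cdot\omega_Q},\quad p'_\alpha=e^{\mu x_\alpha^-\cdot\omega_Q}.
\end{equation}
We claim that if $\delta$ is small and then $k$ is large,
\begin{equation}\label{approx}
\|E'u_\alpha-e_\alpha\|\le\varepsilon,\qquad\|E^*v_\alpha-e_\alpha\|\le\varepsilon\qquad\text{for all }\alpha\in\mathcal A.
\end{equation}
The operator $E'b_\alpha^\pm E$ has kernel $(\lambda/2\pi)^{n-1}\widehat{b_\alpha^\pm}(\lambda(\omega-\theta))$. By \eqref{PW}, this kernel is $O(k^{-\infty})$ for $|\omega-\theta|\ge k^{-1/2}$. On the remaining set $\mu|\omega-\theta|=o(1)$. So Schur's test shows that replacing $\lambda$ by $k$ changes the operator by $o(1)$ in norm. The new operator is self-adjoint. Conjugating it by $e^{-im\cdot\omega}$ replaces $b_\alpha^\pm$ by $b(\cdot-s\omega_Q)$, for some $|s|\le R$, and $e_\alpha$ by $e_{(Q,0)}$. The resulting operators are uniformly bounded. Rescaling $\omega-\theta$ by $k$ and using Fourier inversion on $\omega^\perp$, we see that they converge strongly, uniformly in $s$, to multiplication by $\int_\R b(\sigma\omega-s\omega_Q)\,d\sigma$. This function is $1+O_\varepsilon(\delta)$ on $Q$, which proves \eqref{approx}.

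By \eqref{approx}, the map $\C^N\to L^2(\Sp)$ with columns $E'u_\alpha$ is within $\varepsilon N^{1/2}$, in Hilbert--Schmidt norm, of the isometry with columns $e_\alpha$. The difference is thus the sum of an operator of norm at most $1/4$ and one of rank at most $16\varepsilon^2N$. The same holds for the columns $E^*v_\alpha$. Hence the matrix
\[
X_{\alpha\beta}=\langle E'u_\beta,E^*v_\alpha\rangle=2i\lambda\langle Gu_\beta,v_\alpha\rangle
\]
has at least $N'=\lceil(1-32\varepsilon^2)N\rceil$ singular values of size at least $7/16$.

By \eqref{uv}, $X=2i\lambda\operatorname{diag}(p')F_2^*GF_1\operatorname{diag}(p)$ with $\|F_i\|_\HS\le k^{C\varepsilon}N^{1/2}$. The product of the $N'$ largest singular values is submultiplicative. For $F_i$ this product is at most $k^{C\varepsilon N}$. For $\operatorname{diag}(p)$ it is at most $e^{R\mu(N-N')}\prod p_\alpha$, and likewise for $p'$. Since $p_\alpha p'_\alpha=k^{-tD_\alpha}$, we obtain
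\[
\sum_{j\le N'}\log(k^{-1/2}s_j)\ge\sum_\alpha\Big(tD_\alpha-\frac32\Big)_+\log k-C\varepsilon N\log k.
\]
There is a continuous function between $D_K$ and $D_{K_\varepsilon}$, for example a mollification of $D_{K_{\varepsilon/2}}$. So \eqref{riemann} completes the proof.
\end{proof}

Fix $\gamma\in(0,1)$. For large $r$, divide $U$ into dyadic cubes $U_1,\dots,U_M$ of equal side between $\frac12r^{-1-\gamma}$ and $r^{-1-\gamma}$. For $c$ in the closed unit polydisc of $\C^M$, put $V_c=\sum c_i1_{U_i}$.

\begin{lm}\label{lem:random}
There is a probability measure $\nu$ on the polydisc, independent of $\lambda$, such that for $r\le k\le2r$,
\[
\int\log|\det S_{V_c}(\lambda)|\,d\nu(c)\ge\sum_j\log_+(k^{-1/2-n\gamma}s_j)-O(k^{n-1}).
\]
\end{lm}

\begin{proof}
\emph{Step 1: the measure.} Run Brownian motion in $\C^M$ from $0$ until it leaves the polydisc, and let $\nu$ be its normalized occupation measure. The probability of leaving before time $s$ is at most $CMe^{-1/(4s)}$. So the mean exit time is at least $(C\log M)^{-1}$, and Dynkin's formula gives, for smooth $\Phi$,
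\begin{equation}\label{dynkin}
\int\Delta\Phi\,d\nu\le C\log M\,(\max\Phi-\min\Phi).
\end{equation}
Since $\nu$ is invariant under $c\mapsto e^{i\theta}c$, we also have
\begin{equation}\label{submean}
\int\Phi\,d\nu\ge\Phi(0)\quad\text{for plurisubharmonic }\Phi.
\end{equation}

\emph{Step 2: reduction to a symmetric matrix.} All operators now act on $L^2(U)$, and $\top$ denotes the transpose. As $G^\top=G$, Takagi's factorization gives $G=\Psi\Sigma\Psi^\top+G_0$. Here $\Sigma=\operatorname{diag}(s_1,\dots,s_N)$ contains the singular values above $1/4$, the map $\Psi:\C^N\to L^2(U)$ is an isometry, and $G_0=G(I-\overline\Psi\Psi^\top)$ is symmetric with norm at most $1/4$. The operator $H=R_0(\lambda)+G_0$ is symmetric with norm at most $1/2$. Since $\mathcal T_{V_c}=(I+\mathcal T_{V_c}G_0)(I+V_cH)^{-1}V_c$, formula \eqref{det} gives
\begin{equation}\label{factor}
\begin{gathered}
\det S_{V_c}(\lambda)=\det(I+\mathcal T_{V_c}G_0)\,\det\Sigma\,\det Y(c),\\
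Y(c):=\Sigma^{-1}+\Psi^\top(I+V_cH)^{-1}V_c\Psi.
\end{gathered}
\end{equation}
The matrix $Y$ is symmetric and holomorphic in $c$, and $\|Y\|\le6$. Its derivatives are
\[
Y_i:=\partial_{c_i}Y=\Psi_c^\top1_{U_i}\Psi_c,\qquad\Psi_c:=(I+HV_c)^{-1}\Psi.
\]
Let $\Pi$ be the orthogonal projection onto the functions which are constant on each $U_i$. We claim that for $v\in\C^N$,
\begin{equation}\label{flat}
\|\Psi_cv\|\ge\tfrac23|v|,\qquad\|(I-\Pi)\Psi_cv\|\le\tfrac14|v|.
\end{equation}
The first bound is clear. For the second, write $\Psi_cv=(\Psi v-G_0V_c\Psi_cv)-R_0(\lambda)V_c\Psi_cv$. The last term has gradient $O(|v|)$ in $L^2$, because $|\xi|\le\big||\xi|^2-\lambda^2\big|$. The term in parentheses has norm at most $2|v|$, and it equals $Gg$ with $\|g\|\le6|v|$. From the kernel of $G$, its $H^J$ norm is at most $C_Jk^{J+n+2RT}|v|$. We interpolate on each of the original cubes of $U$, with $J$ large, and get $\|\nabla\Psi_cv\|\le Ck^{1+\gamma/2}|v|$. Poincar\'e's inequality on the cubes $U_i$ now gives \eqref{flat}.

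\emph{Step 3: small singular values.} For $\eta>0$ let $q=q(\eta,c)$ be the number of singular values of $Y(c)$ in $[0,\eta]$. Put $\Phi_\eta=\log\det(\eta^2+Y^*Y)$. Differentiation gives
\[
\partial_{c_i}\bar\partial_{c_i}\Phi_\eta=\eta^2\operatorname{tr}\big[(\eta^2+Y^*Y)^{-1}Y_i^*(\eta^2+YY^*)^{-1}Y_i\big].
\]
The same formula holds in every complex direction, so $\Phi_\eta$ is plurisubharmonic. Let the columns of the $N\times q$ matrix $Z$ be orthonormal eigenvectors of $Y^*Y$ with eigenvalues at most $\eta^2$. Then $(\eta^2+Y^*Y)^{-1}\ge ZZ^*/(2\eta^2)$. By symmetry $YY^*=\overline{Y^*Y}$, so also $(\eta^2+YY^*)^{-1}\ge\overline ZZ^\top/(2\eta^2)$. With $B_i=1_{U_i}\Psi_cZ$, it follows that
\[
\Delta\Phi_\eta\ge\eta^{-2}\sum_i\|Z^\top Y_iZ\|_\HS^2=\eta^{-2}\sum_i\|B_i^\top B_i\|_\HS^2.
\]
Now $B_i^\top B_i=(\Pi B_i)^\top\Pi B_i+((I-\Pi)B_i)^\top(I-\Pi)B_i$. The range of $\Pi B_i$ consists of multiples of the real function $1_{U_i}$, so the first term has Hilbert--Schmidt norm exactly $\|\Pi B_i\|_\HS^2$. Hence, by \eqref{flat},
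\[
\sum_i\|B_i^\top B_i\|_\HS\ge\|\Psi_cZ\|_\HS^2-2\|(I-\Pi)\Psi_cZ\|_\HS^2\ge q/4.
\]
By Cauchy--Schwarz, $\Delta\Phi_\eta\ge q^2/(16M\eta^2)$. The oscillation of $\Phi_\eta$ is at most $N\log(1+36\eta^{-2})$. So \eqref{dynkin} gives
\begin{equation}\label{wegner}
\int q(\eta,c)\,d\nu(c)\le C\eta\,\big(MN\log M\,\log(1+36\eta^{-2})\big)^{1/2}\qquad\text{for all }\eta>0.
\end{equation}

\emph{Step 4: conclusion.} Take $\eta=k^{-1/2-n\gamma}$. In terms of the singular values $\sigma_j$ of $Y$,
\[
\tfrac12\Phi_\eta-\log|\det Y|=\tfrac12\sum_j\log(1+\eta^2/\sigma_j^2)\le N+\int_0^\eta q(s,c)\,\frac{ds}s.
\]
We have $N=O(k^{n-1})$ and $M=O(k^{n+n\gamma})$, so $\eta(MN)^{1/2}=O(k^{n-1-n\gamma/2})$. By \eqref{wegner}, the right side has mean $O(k^{n-1})$. Applying \eqref{submean} to $\Phi_\eta$, we find
\[
\int\log|\det Y|\,d\nu\ge\tfrac12\sum_{j\le N}\log(\eta^2+s_j^{-2})-O(k^{n-1}).
\]
By \eqref{submean} again, $\log|\det(I+\mathcal T_{V_c}G_0)|$ has nonnegative mean. The lemma now follows from \eqref{factor}.
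\end{proof}

For a potential $V$ define
\[
d_r[V](x,t):=\Lambda_K(t)-\frac{\log|\det S_V(rx+it\log r)|}{(rx)^{n-1}\log r},\qquad\Omega_T:=[1,2]\times[1/T,T].
\]

\begin{prop}\label{prop:scale}
There are $V_j\in C_c^\infty(\R^n;\C)$, $j\ge1$, with $|V_j|\le1$ and $\supp V_j\subset K_{\varepsilon_j}$, where $\varepsilon_j\to0$, such that $d_{2^j}[V_j]\to0$ in $L^1(\Omega_T)$ for every $T$.
\end{prop}

\begin{proof}
Fix $T$ and $\gamma$. Since $D_{K_\varepsilon}$ decreases to $D_K$ as $\varepsilon\to0$, we can choose $U\subset K_\gamma$ with $\Lambda_U\le\Lambda_K+\gamma$ on $[0,T]$. Let $r$ be large. Proposition \ref{prop:upper}, with $U$ in place of $K$, gives $d_r[V_c]\ge-2\gamma$ on $\Omega_T$ for all $c$. Lemmas \ref{lem:singular} and \ref{lem:random} give $\int d_r[V_c]\,d\nu\le C\gamma$ there, with $C=C(n,R)$. So $\|d_r[V_c]\|_{L^1(\Omega_T)}\le(C+4)T\gamma$ for some $c$.

If we mollify $V_c$, the operators $\mathcal T_V$ converge strongly. Since $G$ is of trace class, the determinants converge locally uniformly in $\lambda$, and the logarithms of their moduli converge in $L^1_{\rm loc}$. So we may take the potential smooth. Finally, let $\gamma\to0$ and $T\to\infty$ sufficiently slowly as $r=2^j\to\infty$.
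\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (ii)}

We need a form of Cartan's estimate; compare \cite[Ch.~I]{Le}.

\begin{lm}\label{lem:cartan}
Let $\varrho\ge10$, and let $v\le0$ be subharmonic in $|\zeta|<\varrho^2$. Suppose that $v(\zeta_0)\ge-a$ for some $|\zeta_0|\le\varrho$. Then $v\ge-Ca$ on $[1,4]$ outside a set of measure at most $1/\varrho$, where $C$ is an absolute constant.
\end{lm}

\begin{proof}
Write $-v=h+p$, where $p$ is the Green potential of the part of the Riesz measure lying in $|\zeta|<2\varrho$. Then $h\ge0$ is harmonic in that disc, so $h\le Ca$ on $[1,4]$ by Harnack's inequality. For $|\zeta|\le\varrho$ and $|\zeta'|<2\varrho$, the Green function lies between $\log(\varrho/4)$ and $\log(2\varrho^2/|\zeta-\zeta'|)$. By the lower bound, the mass $m$ defining $p$ is at most $a/\log(\varrho/4)$. If $m>0$, the upper bound and Jensen's inequality give $\int_1^4e^{p/(2m)}\,d\zeta\le C\varrho$. Hence $p\le2m\log(C\varrho^2)\le C'a$ outside a set of measure $1/\varrho$.
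\end{proof}

Let $\{x_p\}$ be a countable dense set of distinct points of $K$, and let $\chi$ be a real cutoff equal to $1$ near $K$. The function
\[
V_*(x)=\chi(x)\sum_p2^{-p}\frac{(x-x_p)_1}{|x-x_p|}
\]
is bounded, smooth off $K$, and essentially discontinuous at each $x_p$. Let $\xi_0$ and $\xi_j,\xi_j'$, $j\ge1$, be independent and uniformly distributed on $[1,2]$. With $V_j$ from Proposition \ref{prop:scale}, put
\[
V=\xi_0\Big(V_*+\sum_{j\ge1}j^{-2}(\xi_j\Re V_j+\xi'_j\Im V_j)\Big).
\]
The series converges uniformly and is locally finite off $K$. So $V$ is real and bounded, and $\ssupp V=K$. We show that it has the other required properties almost surely.

Fix $T$ and a large $j$, and condition on all $\xi_l,\xi_l'$ with $l\ge1$, $l\ne j$. Let $V^{(j)}$ be the expression in parentheses with the $j$th term omitted. For $\zeta\in\C^3$ with $|\zeta_1|,|\zeta_2|,|\zeta_3|<j^4$, set
\[
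V(\zeta)=\zeta_1V^{(j)}+j^{-2}(\zeta_2\Re V_j+\zeta_3\Im V_j).
\]
The potentials $j^{-4}V(\zeta)$ lie in one deterministic set $\mathcal B$ as in Proposition \ref{prop:upper}, independent of $j$. Also $j^4\le(\log k)^5$ for $k\ge2^j$. So there are deterministic $\delta_j\to0$ with $d_{2^j}[V(\zeta)]\ge-\delta_j$ on $\Omega_T$. The function
\[
v(\zeta)=-\int_{\Omega_T}\big(d_{2^j}[V(\zeta)]+\delta_j\big)\,dx\,dt
\]
is therefore nonpositive and plurisubharmonic. Since $V(0,j^2,ij^2)=V_j$, we have $v(0,j^2,ij^2)\ge-a_j$ with deterministic $a_j\to0$.

Apply Lemma \ref{lem:cartan} with $\varrho=j^2$ in each of the three variables in turn. We get $v\ge-C^3a_j$ on $[1,4]^3$ outside a set of measure $O(j^{-2})$. Now $V=V(\xi_0,\xi_0\xi_j,\xi_0\xi_j')$, and this random point has density at most $1$ on $[1,4]^3$. By the Borel--Cantelli lemma, almost surely $d_{2^j}[V]\to0$ in $L^1(\Omega_T)$ for every integer $T$. Fix such a $V$.

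A compact range of $x$ meets a bounded number of the dyadic ranges $2^j\le rx\le2^{j+1}$, and for these $\log2^j/\log r\to1$. So a change of variables gives $d_r[V]\to0$ in $L^1_{\rm loc}((0,\infty)^2)$ as $r\to\infty$. Every sequence $r\to\infty$ thus has a subsequence along which $d_r[V](\cdot,t)\to0$ in $L^1_{\rm loc}(0,\infty)$ for almost every $t$. By Lemma \ref{lem:F} and monotonicity in $t$, the functions $F_r$ associated with $\det S_V(-z)$ converge pointwise to $\Lambda_K$. That lemma and part (i) then give $\ell_V=\Lambda_K$. Finally, by convexity,
\[
2\pi n\,r^{-n}n_V(t;r)=F_r'(t+)+o(1)\to\Lambda_K'(t)
\]
wherever this derivative exists. This is \eqref{weyl}. \qed

\section{THE NUMBER OF STRINGS IN DIMENSION ONE}\label{sec:5}

In this section we prove Theorem \ref{thm:strings}. Assume \eqref{class}, and let $J_k=V^{(\nu_k)}(x_k+)-V^{(\nu_k)}(x_k-)\ne0$. Put $J_k^+=J_k$ and $J_k^-=(-1)^{\nu_k+1}J_k$. The next lemma is a version of the expansions in \cite[Section 3]{Cu}. We give a short independent proof.

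\begin{lm}\label{lem:reflection}
Let $\kappa=2i\lambda$ and $\mu=\Im\lambda\ge0$. As $|\lambda|\to\infty$,
\[
\det S_V(\lambda)=1+O(|\lambda|^{-1})-r_+r_-,\qquad r_\pm=\sum_{k=0}^NJ_k^\pm\kappa^{-\nu_k-2}e^{\mp\kappa x_k}\Big(1+O\Big(\frac1{1+\mu}\Big)\Big).
\]
\end{lm}

\begin{proof}
Let $u$ solve $-u''+Vu=\lambda^2u$ with $u=e^{-i\lambda x}$ for $x\le x_0$. Write $u=\alpha e^{-i\lambda x}(1+w)$ and $u'=-i\lambda\alpha e^{-i\lambda x}(1-w)$. Then
\[
w'=\kappa w+\kappa^{-1}V(1+w)^2,\qquad\alpha'=-\kappa^{-1}V(1+w)\alpha,\qquad w(x_0)=0,\quad\alpha(x_0)=1.
\]
Since $\Re\kappa\le0$, Duhamel's formula shows that $w$ and $\alpha-1$ are $O(|\lambda|^{-1})$. The transmission coefficient is $1/\alpha(x_N)$. One reflection coefficient is $r_+=w(x_N)e^{-\kappa x_N}$, and the other, $r_-$, is obtained by replacing $V(x)$ by $V(-x)$. As $\det S_V=\alpha(x_N)^{-2}-r_+r_-$, it remains to expand $r_+$.

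The equation for $w$ has a formal solution $\sum_{j\ge0}w_j\kappa^{-j-2}$, in which $w_j+V^{(j)}$ is a universal polynomial in $V,\dots,V^{(j-2)}$ without constant term. On $(x_{k-1},x_k)$ put $g=w-\sum_{j<M_k}w_j\kappa^{-j-2}$, and put $g=w$ outside $[x_0,x_N]$. On $(x_{k-1},x_k)$ we have $g'=(\kappa+O(|\lambda|^{-1}))g+O(|\lambda|^{-M_k-1})$. Hence
\[
g(x_k-)=g(x_{k-1}+)\,e^{\kappa(x_k-x_{k-1})}(1+O(|\lambda|^{-1}))+O\big(|\lambda|^{-\nu_k-2}(1+\mu)^{-1}\big).
\]
Since $w$ is continuous, $g(x_k+)-g(x_k-)=J_k\kappa^{-\nu_k-2}(1+O(|\lambda|^{-1}))$. Iterating these two relations gives the expansion of $r_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strings}]
The function $\Phi(t)=\phi(t)+\phi(-t)$ is even and convex, negative at $0$, and unbounded. So it has a unique positive zero $t_0$. The corners of $\Phi_+$ on $[0,\infty)$ are $t_0$ and those $t>t_0$ for which $t$ or $-t$ is a corner of $\phi$.

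Let $|\lambda|\to\infty$ with $\mu/\log|\lambda|\to t\in[0,\infty]$, and apply Lemma \ref{lem:reflection}. If $t<t_0$, then $|r_+r_-|\le|\lambda|^{\Phi(t)+o(1)}\to0$, so $\det S_V(\lambda)\to1$. If $t_0<t<\infty$ and $t$ is not a corner, then each of $r_\pm$ has a single dominant term, so $|\det S_V(\lambda)|=|\lambda|^{\Phi(t)+o(1)}$. If $t=\infty$, the term $k=N$ dominates in $r_+$ and the term $k=0$ in $r_-$, so $|\det S_V(\lambda)|\to\infty$.

It follows that $\ell_V=\Phi_+$ away from the corners, and hence everywhere by continuity. It also follows that only corners can be limit points of $-\Im z/\log|z|$ for resonances $z=-\lambda$. Theorem \ref{thm:zeros} (ii), applied on both sides of a corner, gives the stated density, which is positive.

The function $\phi$ is a maximum of $N+1$ affine functions, so it has at most $N$ corners on $\R$. At least one lies in $(-t_0,t_0)$. Otherwise $\phi$ would be affine on $[-t_0,t_0]$, and then $\Phi(t_0)=\Phi(0)<0$. Thus $\ell_V$ has at most $1+(N-1)=N$ corners.

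For sharpness, take a piecewise polynomial $V$ with $x_k=k$ and $\nu_k=3k(k-1)$. Then $\phi$ has corners at $0,3,\dots,3(N-1)$, and $t_0=2$. So there are exactly $N$ strings.
\end{proof}

\begin{remark}\label{rem:delta}
Consider the operator $-h^2\partial_x^2+\sum_{k=0}^NC_kh^{1+\beta_k}\delta(x-x_k)$ of \cite{DMW,Br}, with $C_k\ne0$ and $\beta_k>0$. Let $1/2\le|z|\le2$, $\Im z\le0$ and $\lambda=-z/h$. In the proof of Lemma \ref{lem:reflection} we now have $w'=\kappa w$ and $\alpha'=0$ between the points. At $x_k$ the function $\alpha(1+w)$ is continuous, and $(1+w)^{-1}$ jumps by $-\Upsilon_k$, where $\Upsilon_k=C_kh^{\beta_k-1}/\kappa$ has size $h^{\beta_k}$. So, as $h\to0$,
\[
\det S(\lambda)=1+o(1)-r_+r_-,\qquad r_\pm=\sum_k\Upsilon_ke^{\mp\kappa x_k}(1+o(1)).
\]
The argument above applies with $\phi(t)=\max_k(2tx_k-\beta_k)$. It shows that every limit point of $-\Im z/(h\log(1/h))$, for resonances $z$, is one of the at most $N$ corners of $\Phi_+$.

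Each corner $t$ does occur. Otherwise, for small $h$, the functions $\log|\det S(-1/h+\zeta\log(1/h))|/\log(1/h)$ would be harmonic and uniformly bounded above near $\zeta=it$. Off the line $\Im\zeta=t$ they converge to $\Phi_+(\Im\zeta)$. By Harnack's theorem this limit would be harmonic near $it$, which is false. The choice $x_k=k$, $\beta_k=3k(k-1)+2$ therefore gives exactly $N$ strings.
\end{remark}

\end{document}
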